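\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz-cd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\newcommand\C{{\mathbb C}}
\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\PP{{\mathbb P}}
\newcommand\A{{\mathcal A}}
\newcommand\NN{{\mathcal N}}
\newcommand\HH{{\mathcal H}}
\newcommand\OO{{\mathcal O}}
\newcommand\Cat{{\mathcal C}}
\newcommand{\del}{\partial}
\newcommand{\delbar}{{\overline{\partial}}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Ima}{Im}

\title{The $L^2$-$\partial\overline\partial$-Lemma and deformations of $L^2$ Hodge numbers}
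\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the two problems posed by Bei and Piovani in their work on $L^2$ Fr\"olicher inequalities. On any normal covering of a compact complex manifold, the double complex of $L^2$ forms splits into squares and zigzags up to modules of dimension zero. We deduce that equality in the $L^2$ Angella-Tomassini inequality is equivalent to an $L^2$-$\del\delbar$-Lemma, and that this lemma holds on every infinite normal covering of a compact complex surface, K\"ahler or not. On the other hand, the semi-continuity theorem of Kodaira and Spencer fails: there is a holomorphic family of compact fourfolds whose universal coverings have $L^2$ Hodge, Bott-Chern and Aeppli numbers jumping up on a countable dense set. In fact, the dimension of the kernel of any pencil of self-adjoint matrices over the integral group ring of an infinite finitely presented group is, up to a constant, an $L^2$ Hodge number in a holomorphic family.
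\end{abstract}

\maketitle

\section{Introduction}

Two basic theorems govern the Betti, Hodge, Bott-Chern and Aeppli numbers of a compact complex manifold $M$. The first, due to Angella and Tomassini \cite{AT}, states that
\[
2b^k(M)\le\sum_{p+q=k}\big(h^{p,q}_{A}(M)+h^{p,q}_{BC}(M)\big),
\]
with equality for all $k$ if and only if $M$ satisfies the $\del\delbar$-Lemma. The second, due to Kodaira and Spencer \cite{KS}, states that these numbers cannot increase under a small deformation. In this paper we determine what becomes of both theorems on infinite coverings.

Let $\pi:\wt M\to M$ be a normal $\Gamma$-covering of a compact connected complex manifold, endowed with the pull-back of a Hermitian metric. Taking kernels in $L^2$ modulo the closures of the images, one obtains the reduced de Rham, $\del$, Dolbeault, Bott-Chern and Aeppli cohomology spaces. The identity induces bounded maps \cite{HP}
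\begin{equation}\label{diagram}
\begin{tikzcd}[row sep=small]
{}&{\bar H^{\bullet,\bullet}_{BC}}\arrow[dl]\arrow[d]\arrow[dr] &{}\\
{\bar H^{\bullet,\bullet}_\del}\arrow[dr]&{\bar H^\bullet_{dR}}\arrow[d] &{\bar H^{\bullet,\bullet}_\delbar}\arrow[dl]\\
{}&{\bar H^{\bullet,\bullet}_A}&{}
\end{tikzcd}
\end{equation}
The von Neumann dimensions of these spaces are finite \cite{Ati,HP}. They are denoted by $b^k_\Gamma(M)$ and $h^{p,q}_{\#,\Gamma}(M)$, for $\#\in\{\del,\delbar,BC,A\}$.

Holt and Piovani \cite{HP} bounded the $L^2$ Hodge numbers by the $L^2$ Aeppli and Bott-Chern numbers. Bei and Piovani \cite{BP} then proved the $L^2$ Fr\"olicher inequality, and the two results together give
\begin{equation}\label{inequality AT}
2b^k_\Gamma(M)\le\sum_{p+q=k}\big(h^{p,q}_{A,\Gamma}(M)+h^{p,q}_{BC,\Gamma}(M)\big).
\end{equation}
Two problems are raised in \cite[Section 5]{BP}. The first asks whether equality in \eqref{inequality AT} is equivalent to an $L^2$-$\del\delbar$-Lemma, for instance to the maps in \eqref{diagram} being isomorphisms. The second asks whether
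\begin{equation}\label{inequality usc}
h^{p,q}_{\#,\Gamma}(M_t)\le h^{p,q}_{\#,\Gamma}(M_0)\qquad\text{for all small }t
\end{equation}
along any deformation, for $\#\in\{\delbar,BC,A\}$. The $L^2$-$\del\delbar$-Lemmas of Dingoyan \cite{Din}, Holt and Piovani \cite{HP} and Piovani \cite{Pio} all assume a K\"ahler metric.

Our starting point is a structure theorem. Squares and zigzags are the indecomposable bounded double complexes, and are recalled in Section \ref{section decomposition}.

\begin{theorem}[See Theorem \ref{theorem structure}]\label{intro structure}
Up to modules of $\Gamma$-dimension zero, the double complex of forms on $\wt M$ with all derivatives in $L^2$ is a direct sum of squares and zigzags. Each zigzag $Z$ has a well defined multiplicity $m_\Gamma(Z)\in\R_{\ge0}$, and
\[
b^k_\Gamma(M)=\sum_Z m_\Gamma(Z)\,b^k(Z),\qquad
h^{p,q}_{\#,\Gamma}(M)=\sum_Z m_\Gamma(Z)\,h^{p,q}_\#(Z).
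\]
\end{theorem}

Hence every linear inequality between these numbers which is valid for abstract double complexes is valid in the $L^2$ setting. This includes the inequalities of \cite{HP,BP} just mentioned. Theorem \ref{intro structure} also controls the case of equality, and solves the first problem.

\begin{theorem}[See Theorems \ref{theorem ddbar}, \ref{theorem not iso}]\label{intro ddbar}
Equality holds in \eqref{inequality AT} for all $k$ if and only if the \emph{$L^2$-$\del\delbar$-Lemma}
\begin{equation}\label{ddbar lemma}
\ker\del\cap\ker\delbar\cap\overline{\im d}=\overline{\im\del\delbar}
\end{equation}
holds on $L^2$ forms, if and only if all the maps in \eqref{diagram} are injective with dense image. These conditions do not imply that the maps are isomorphisms.
\end{theorem}

Among compact surfaces, only the K\"ahler ones satisfy the ordinary $\del\delbar$-Lemma. On infinite coverings the distinction disappears.

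\begin{theorem}[See Theorem \ref{theorem surfaces}]\label{intro surfaces}
Every infinite normal covering of a compact complex surface satisfies the $L^2$-$\del\delbar$-Lemma. Its $L^2$ Hodge, Bott-Chern and Aeppli numbers depend only on the oriented topological type of the covering.
\end{theorem}

Thus \eqref{inequality usc} holds for surfaces. In general the second problem has a negative answer, even for universal coverings.

\begin{theorem}[See Theorem \ref{theorem pencil} and Corollary \ref{corollary dense}]\label{intro deformations}
There are a holomorphic family $\{X_\tau\}$ of compact complex fourfolds over a disc, and a countable dense subset $\Sigma$ of the disc, with the following property. The numbers
\[
h^{2,1}_{\delbar,\Gamma}(X_\tau),\qquad h^{2,1}_{BC,\Gamma}(X_\tau),\qquad h^{2,3}_{A,\Gamma}(X_\tau)
\]
of the universal coverings are constant outside $\Sigma$, and are strictly larger at every point of $\Sigma$. In particular \eqref{inequality usc} fails at every point of the disc outside $\Sigma$.
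\end{theorem}

We do not know whether \eqref{inequality usc} holds for threefolds.

Let us describe the proofs. For Theorem \ref{intro structure} we regard spaces of forms as modules over the group von Neumann algebra, and discard the modules of dimension zero in the sense of L\"uck \cite{Lu}. This point of view is taken from Dingoyan \cite{Din}, who applied it to coverings of K\"ahler manifolds; see also \cite{CD,Eys}. In the resulting category every short exact sequence splits. The decomposition of double complexes of vector spaces, due to Khovanov and Qi \cite{KQ} and to Stelzig \cite{St}, can therefore be carried out there.

For Theorem \ref{intro deformations} we turn matrices over $\Z[\Gamma]$ into cup products. By a theorem of Taubes \cite{Tau}, every finitely presented group is the fundamental group of a twistor space. We draw a given matrix on this threefold as a configuration of rational curves, and blow the configuration up. The matrix then appears as the cup product with a divisor which is contracted to points. Such a cup product does not see the cohomology of the twistor space, which we therefore never need to compute. It becomes a differential in the Dolbeault complex of a principal elliptic bundle, and the modulus of the fibre becomes the spectral parameter. The dense set of jumps comes from the point spectrum of the lamplighter group, found by Grigorchuk and \.Zuk \cite{GZ}.

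The paper is organised as follows. Section \ref{section preliminaries} compares reduced and unreduced cohomology. Section \ref{section decomposition} contains the algebraic decomposition. Theorems \ref{intro structure}, \ref{intro ddbar} and \ref{intro surfaces} are proved in Section \ref{section coverings}, and Theorem \ref{intro deformations} in Section \ref{section deformations}. We close with two questions in Section \ref{section problems}.

\section{Preliminaries on dimension and $L^2$ Hodge theory}\label{section preliminaries}

\subsection{The extended von Neumann dimension}
Let $\NN$ be the group von Neumann algebra of $\Gamma$. A finitely generated projective $\NN$-module has a von Neumann dimension, which is positive unless the module is zero. For an arbitrary $\NN$-module $V$, one defines $\dim_\Gamma V\in[0,\infty]$ as the supremum of the dimensions of its finitely generated projective submodules. This dimension is additive in short exact sequences \cite[Theorem 6.7]{Lu}. We call $V$ \emph{negligible} if $\dim_\Gamma V=0$.

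A Hilbert $\Gamma$-module is an $\NN$-module, and bounded equivariant operators are $\NN$-linear. On Hilbert $\Gamma$-modules of finite dimension, the extended dimension is the usual one. Indeed, $\ell^2(\Gamma)/\NN$ is negligible, because each vector of $\ell^2(\Gamma)$ is sent into $\NN$ by projections of trace arbitrarily close to $1$. This settles the case of closed submodules of $\ell^2(\Gamma)^r$. In general, closed submodules of this type exhaust the dimension, and every finitely generated submodule lies in one of them.

Let $f$ be a bounded equivariant operator between Hilbert $\Gamma$-modules of finite dimension. By additivity, $\im f$ and its closure have the same dimension. Hence \emph{$f$ is injective if and only if its kernel is negligible, and $f$ has dense image if and only if its algebraic cokernel is negligible.}

\subsection{Reduced and unreduced cohomology}
For a vector bundle $E$ on $M$, let $\A(E)$ be the space of sections of $\pi^*E$ with all derivatives in $L^2$. It is an $\NN$-module independent of the metrics. We use the following standard facts \cite{Ati,Sh}.
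\begin{itemize}
\item Compactly supported sections are dense in $\A(E)$. Lifted differential operators act $\NN$-linearly on these spaces, and one can integrate by parts.
\item The $C^k$ norms of a section in $\A(E)$ on the translates of a compact set are square summable.
\item The lift $\square$ of a non-negative, formally self-adjoint elliptic operator of positive order is essentially self-adjoint, and $\A(E)$ is the intersection of the domains of its powers. Its spectral projectors for bounded intervals have images of finite $\Gamma$-dimension.
\end{itemize}

Let $P$ and $Q$ be differential operators on $M$ of orders $a,b\ge1$, mapping $E_-$ to $E$ and $E$ to $E_+$. Assume that $QP=0$ and that the sequence of symbols is exact at $E$. We allow $P$ or $Q$ to be zero. Set
\begin{gather*}
H:=\frac{\A(E)\cap\ker Q}{P\A(E_-)},\qquad
\bar H:=\frac{L^2(\wt M,\pi^*E)\cap\ker Q}{\overline{P\A(E_-)}},\\
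\HH:=\A(E)\cap\ker Q\cap\ker P^*,
\end{gather*}
where $Q$ acts on $L^2$ in the sense of distributions. For first order complexes, statements like the following one are found in \cite{CD,Eys,Din}.

\begin{lemma}\label{lemma comparison}
The map $\HH\to\bar H$ is an isomorphism of Hilbert $\Gamma$-modules of finite dimension. The map $H\to\bar H$ is surjective and has negligible kernel.
\end{lemma}

\begin{proof}
The operator $\square:=(PP^*)^b+(Q^*Q)^a$ is elliptic and non-negative, with kernel $\HH$. It commutes with $Q^*Q$ on $\A(E)$. So the bounded operator $Q^*Q(1+\square)^{-1}$ commutes with $(1+\square)^{-1}$. It follows that $Q^*Q$ commutes on $\A(E)$ with every bounded Borel function of $\square$.

Denote by $\Pi_\Omega$ the spectral projector of $\square$ for an interval $\Omega\subseteq[\lambda,\infty)$, with $\lambda>0$. Let $x\in L^2$ satisfy $Qx=0$, and assume that $x\in\A(E)$ or that $\Omega$ is bounded. Then $y:=\square^{-1}\Pi_\Omega x$ lies in $\A(E)$. Since $x$ is orthogonal to $Q^*Q\A(E)$, so is $y$, and thus $Qy=0$. Therefore
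\[
\Pi_\Omega x=\square y=(PP^*)^by\in P\A(E_-).
\]
Letting bounded intervals exhaust $(0,\infty)$, we see that $x$ differs from its projection on $\HH$ by an element of $\overline{P\A(E_-)}$. As $\HH$ is orthogonal to $P\A(E_-)$, this proves the first claim and the surjectivity of $H\to\bar H$.

If $x\in\A(E)\cap\ker Q$ has zero class in $\bar H$, then $x\equiv\Pi_{(0,\lambda)}x$ modulo $P\A(E_-)$. So the kernel of $H\to\bar H$ is a subquotient of $\im\Pi_{(0,\lambda)}$ for every $\lambda>0$. The dimension of this last module is finite and tends to $0$ with $\lambda$.
\end{proof}

The image of the maximal extension of $P$ lies in $\ker Q$ and is orthogonal to $\HH$. Hence all the usual closed extensions of $P$ give the same space $\bar H$.

\subsection{The five cohomologies}
Let $n=\dim_\C M$. We write $\A^{p,q}$, or $\A^{p,q}_M$, for $\A(\Lambda^{p,q})$, so that $(\A,\del,\delbar)$ is a double complex of $\NN$-modules. Lemma \ref{lemma comparison} applies to its de Rham, $\del$ and Dolbeault complexes. It also applies to
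\[
\A^{p-1,q-1}\xrightarrow{\del\delbar}\A^{p,q}\xrightarrow{d}\A^{p+1,q}\oplus\A^{p,q+1}
\]
and to
\[
\A^{p-1,q}\oplus\A^{p,q-1}\xrightarrow{\del+\delbar}\A^{p,q}\xrightarrow{\del\delbar}\A^{p+1,q+1}.
\]
The corresponding spaces $\bar H_\#$ are those of \eqref{diagram}. The unreduced modules $H_\#(\A)$ have the same dimensions.

The map $y\mapsto*\bar y$ sends $\HH^{p,q}_{BC}$ onto $\HH^{n-p,n-q}_A$, and $\HH^{p,q}_\delbar$ onto $\HH^{n-p,n-q}_\delbar$. So integration of the wedge product gives perfect pairings
\begin{equation}\label{duality}
\bar H^{p,q}_{BC}\times\bar H^{n-p,n-q}_A\to\C,\qquad
\bar H^{p,q}_\delbar\times\bar H^{n-p,n-q}_\delbar\to\C,
\end{equation}
between spaces of equal dimension.

Finally, let $\Gamma$ be infinite. Functions in $\A^{0,0}$ tend to zero at infinity. By the maximum principle, a real elliptic operator of second order with no term of order zero is injective on $\A^{0,0}$. In particular $\A^{0,0}$ contains no non-zero pluriharmonic function.

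\section{Decomposition of double complexes}\label{section decomposition}

Negligible modules form a Serre subcategory of the category of $\NN$-modules. Let $\Cat$ be the quotient category. It is abelian, the quotient functor is exact, and $\dim_\Gamma$ is an additive function on $\Cat$ which vanishes only on the zero object. The next lemma says that $\Cat$ is a spectral category in the sense of Gabriel and Oberst \cite{GO}.

\begin{lemma}\label{lemma split}
Every short exact sequence in $\Cat$ splits.
\end{lemma}

\begin{proof}
A subobject of $V$ is represented by a submodule $U$. By Zorn's lemma there is a submodule $U'$ which is maximal among those with $U\cap U'=0$. A non-zero projective submodule of $V/(U\oplus U')$ would lift to a submodule of $V$ meeting $U\oplus U'$ trivially, against the maximality of $U'$. So $V/(U\oplus U')$ is negligible, and $V=U\oplus U'$ in $\Cat$.
\end{proof}

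A \emph{square} is a double complex with a copy of $\C$ in each of the bidegrees $(p,q)$, $(p+1,q)$, $(p,q+1)$, $(p+1,q+1)$, and with all four arrows invertible. A \emph{zigzag} has a copy of $\C$ at each vertex of a finite path of distinct bidegrees, lying alternately in two adjacent total degrees. Consecutive vertices are joined by an invertible arrow $\del$ or $\delbar$. The \emph{length} of a zigzag is its number of vertices, and a zigzag of length one is a \emph{dot}. If $Z$ is a square or a zigzag and $U\in\Cat$, we write $Z\otimes U$ for the double complex obtained by replacing each $\C$ with $U$.

\begin{proposition}\label{proposition decomposition}
Every bounded double complex $A$ in $\Cat$ is a finite direct sum of double complexes $Z\otimes U_Z$, with $Z$ a square or a zigzag.
\end{proposition}

\begin{proof}
We follow the proof for vector spaces \cite{KQ,St}, using only Lemma \ref{lemma split}.

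Let $U$ be a complement of $\ker\del\delbar$ in $A^{p,q}$, and let $Z$ be the square with lowest vertex $(p,q)$. Morphisms $Z\otimes U\to A$ correspond to morphisms $U\to A^{p,q}$, and morphisms $A\to Z\otimes U$ correspond to morphisms $A^{p+1,q+1}\to U$. The inclusion of $U$ and a left inverse of $\del\delbar|_U$ therefore exhibit $Z\otimes U$ as a direct summand of $A$. On the complementary summand, $\del\delbar$ vanishes in bidegree $(p,q)$. Repeating this in each bidegree, we may assume that $\del\delbar=0$.

Now $\del$ and $\delbar$ vanish on $\im\del+\im\delbar$. Choose a complement of this subobject in each bidegree. Then $A$ is a direct sum of diagrams $V_1,\dots,V_m$ with a single arrow, in one direction or the other, between consecutive objects. Call such a diagram an \emph{interval} if it consists of one object repeated along consecutive indices, with identity arrows, and is zero elsewhere. We prove the following claim by induction on $m$.

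\emph{For any flag $0=F_0\subseteq\dots\subseteq F_r=V_m$, the diagram is a finite direct sum of intervals, in such a way that each $F_j$ is a sum of some of the resulting summands of $V_m$.}

For $m=1$ it is enough to split the flag. Suppose that the last arrow is $f:V_m\to V_{m-1}$. Decompose the diagram $V_1,\dots,V_{m-1}$ compatibly with the flag $f(F_j)$. For each summand $U$ of $f(V_m)$, take the least $j$ with $U\subseteq f(F_j)$ and lift $U$ to $F_j$. These lifts prolong the corresponding intervals. A splitting of the flag $F_j\cap\ker f$ provides the remaining intervals, which are concentrated at $V_m$. Each $F_j$ is the direct sum of $F_j\cap\ker f$ and of the lifts of the summands of $f(F_j)$, as required.

If the last arrow points in the other direction, the same step applies in the opposite category, since the claim and Lemma \ref{lemma split} are self-dual.
\end{proof}

We record the cohomology of the summands. All five cohomologies of a square vanish. All five cohomologies of a dot equal $\C$, and the natural maps between them are isomorphisms. A zigzag of length at least two has $s\ge1$ \emph{sources} in some total degree $k$ and $t\ge1$ \emph{targets} in degree $k+1$, with $|s-t|\le1$. For such a zigzag:
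\begin{equation}\label{table}
\begin{gathered}
H_A\text{ is spanned by the sources},\qquad H_{BC}\text{ is spanned by the targets},\\
d\text{ has rank }\min(s,t).
\end{gathered}
\end{equation}
Moreover, every zigzag has non-zero cohomology for $\del$ or for $\delbar$, as one sees at an end of the path. Hence a bounded double complex in $\Cat$ which is exact for both $\del$ and $\delbar$ is a sum of squares.

\section{Normal coverings of compact complex manifolds}\label{section coverings}

\subsection{The structure theorem and the $L^2$-$\del\delbar$-Lemma}

\begin{theorem}\label{theorem structure}
Let $\pi:\wt M\to M$ be a normal $\Gamma$-covering of a compact complex manifold. In $\Cat$, the double complex $\A$ is a direct sum of double complexes $Z\otimes U_Z$, one for each square and each zigzag $Z$. For a zigzag, the number $m_\Gamma(Z):=\dim_\Gamma U_Z$ is finite and depends only on the covering. Moreover
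\[
b^k_\Gamma(M)=\sum_Z m_\Gamma(Z)\,b^k(Z),\qquad
h^{p,q}_{\#,\Gamma}(M)=\sum_Z m_\Gamma(Z)\,h^{p,q}_\#(Z),
\]
where $Z$ runs over the zigzags and $\#\in\{\del,\delbar,BC,A\}$.
\end{theorem}

\begin{proof}
The decomposition is Proposition \ref{proposition decomposition}. Let $\Phi$ be any construction obtained from $\del$ and $\delbar$ by taking kernels, images, preimages, sums, intersections and quotients. It makes sense in $\Cat$, it commutes with direct sums, and it sends $Z\otimes U$ to $\Phi(Z)\otimes U$. Applied to the five cohomologies, this remark and Lemma \ref{lemma comparison} give the formulas. Each zigzag has non-zero Bott-Chern cohomology, so $m_\Gamma(Z)$ is finite.

By \cite{St}, for every zigzag $Z$ there is a construction $\Phi$ of this kind whose value is $\C$ on $Z$ and zero on all other zigzags and squares. For even length it is the image of a differential in one of the two Fr\"olicher spectral sequences. For odd length it is a bigraded piece of de Rham cohomology for the two Hodge filtrations. Thus $m_\Gamma(Z)=\dim_\Gamma\Phi(\A)$ is independent of all choices.
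\end{proof}

\begin{corollary}
Consider a homogeneous linear inequality between the numbers $b^k$ and $h^{p,q}_\#$. If it holds for all finite dimensional double complexes concentrated in bidegrees $0\le p,q\le n$, then it holds for the $L^2$ numbers of every normal covering of a compact complex manifold of dimension $n$.
\end{corollary}

\begin{proof}
The inequality holds for each zigzag, and $m_\Gamma(Z)\ge0$.
\end{proof}

\begin{theorem}\label{theorem ddbar}
For a normal $\Gamma$-covering of a compact complex manifold, the following conditions are equivalent:
\begin{enumerate}
\item equality holds in \eqref{inequality AT} for all $k$;
\item $m_\Gamma(Z)=0$ for every zigzag $Z$ other than a dot;
\item all the maps in \eqref{diagram} are injective with dense image;
\item the $L^2$-$\del\delbar$-Lemma \eqref{ddbar lemma} holds.
\end{enumerate}
\end{theorem}

\begin{proof}
A dot contributes equally to both sides of \eqref{inequality AT}. Consider a zigzag with $s$ sources in degree $k$ and $t$ targets in degree $k+1$. By \eqref{table}, its contributions to the right hand side minus the left hand side, in these two degrees, are
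\[
s-2\max(s-t,0)\qquad\text{and}\qquad t-2\max(t-s,0).
\]
Both are non-negative, and their sum $s+t-2|s-t|$ is positive. So (1) is equivalent to (2).

By Lemma \ref{lemma comparison}, the diagram \eqref{diagram} is isomorphic in $\Cat$ to the diagram of the modules $H_\#(\A)$. If (2) holds, all its maps are isomorphisms in $\Cat$. They thus have negligible kernel and cokernel, which gives (3).

Condition (4) says that $\bar H_{BC}\to\bar H_{dR}$ is injective, so it follows from (3). Finally, by \eqref{table}, a zigzag other than a dot contributes $\min(s,t)\,m_\Gamma(Z)$ to the dimension of the kernel of this map. Hence (4) implies (2).
\end{proof}

\subsection{Compact complex surfaces}

The next proof adapts a classical argument with Gauduchon metrics; compare \cite{Tel}. On a compact surface that argument leaves an obstruction of dimension at most one. On an infinite covering the obstruction vanishes. For $L^2$ Hodge numbers of K\"ahler surfaces we refer to \cite{Bei}.

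\begin{theorem}\label{theorem surfaces}
Let $\wt M\to M$ be a normal $\Gamma$-covering of a compact complex surface, with $\Gamma$ infinite. Then the $L^2$-$\del\delbar$-Lemma holds. The numbers $h^{p,q}_{\#,\Gamma}(M)$ do not depend on $\#$, and they are invariant under $(p,q)\mapsto(q,p)$ and $(p,q)\mapsto(2-p,2-q)$. If $e$ and $\sigma$ are the Euler characteristic and the signature of $M$, they are given by $h^{0,0}_\Gamma=0$ and
\[
h^{1,0}_\Gamma=\frac{b^1_\Gamma}2,\qquad
h^{2,0}_\Gamma=\frac{e+\sigma}4+\frac{b^1_\Gamma}2,\qquad
h^{1,1}_\Gamma=\frac{e-\sigma}2+b^1_\Gamma.
\]
In particular they are constant under deformations.
\end{theorem}

\begin{proof}
Let $\iota^k:\bar H^k_{BC}\to\bar H^k_A$ be the natural map in total degree $k$. We first show that $\iota^k$ is injective for $k\le2$. By Lemma \ref{lemma comparison}, it is enough to prove that
\[
K^{p,q}:=\frac{\A^{p,q}\cap\ker d\cap(\del\A+\delbar\A)}{\del\delbar\A^{p-1,q-1}}
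\]
is negligible for $p+q\le2$. Let $\beta$ belong to the numerator.

If $p+q=1$, then $\beta$ is $\del f$ or $\delbar f$ with $f\in\A^{0,0}$ pluriharmonic, so $\beta=0$. If $p+q=2$, integration by parts gives
\begin{equation}\label{stokes}
\int_{\wt M}\beta\wedge\bar\beta=0 .
\end{equation}
In bidegrees $(2,0)$ and $(0,2)$ this integral is $\|\beta\|^2$, so again $\beta=0$.

For bidegree $(1,1)$, choose a Hermitian form $\omega$ on $M$ with $\del\delbar\omega=0$, which exists by \cite{Gau}. Set $Pf:=i\,\omega\wedge\del\delbar f$. The formal adjoint of $P$ is identified with $g\mapsto i\,\del\delbar(g\omega)$. This is a real elliptic operator with no term of order zero, so it is injective on $\A^{0,0}$. By Lemma \ref{lemma comparison} with $Q=0$, the module $\A^{2,2}/P\A^{0,0}$ is negligible.

The map $\beta\mapsto\omega\wedge\beta$ embeds $K^{1,1}$ in this module. Indeed, if $\omega\wedge\beta\in P\A^{0,0}$, we can subtract an element of $\del\delbar\A^{0,0}$ and assume that $\beta$ is primitive. Then $*\beta=-\beta$, and \eqref{stokes} gives $\beta=0$.

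So $\iota^k$ is injective for $k\le2$. Under \eqref{duality}, the map $\iota^{4-k}$ is the transpose of $\iota^k$ up to sign. Thus $\iota^k$ has dense image for $k\ge2$.

Suppose that $m_\Gamma(Z)>0$ for a zigzag with sources in degree $k$ and targets in degree $k+1$. By \eqref{table}, the cokernel of $\iota^k$ and the kernel of $\iota^{k+1}$ are not negligible. This forces $k\le1$ and $k+1\ge3$, which is absurd. Hence only dots occur, and Theorem \ref{theorem ddbar} applies.

The symmetries follow from conjugation and from \eqref{duality}, and we have $b^k_\Gamma=\sum_{p+q=k} h^{p,q}_\Gamma$. Atiyah's index theorem \cite{Ati} gives $b^2_\Gamma-2b^1_\Gamma=e$ and $h^{0,2}_\Gamma-h^{0,1}_\Gamma=\chi(\OO_M)=(e+\sigma)/4$. The formulas follow. Lastly, $b^1_\Gamma$ is a homotopy invariant \cite{Dod}.
\end{proof}

\subsection{The natural maps need not be surjective}

The following example is an analogue, over a curve of higher genus, of a solvmanifold of Nakamura \cite{Nak}. Let $C$ be a compact Riemann surface of genus $g\ge2$. Let $\wt C$ be its maximal abelian covering, with group $\Gamma=H_1(C,\Z)$, and fix a surjection $\varphi:\Gamma\to\Z$. The matrix $R=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ acts on the torus $T=\C^2/\Z[i]^2$. Set
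\[
\wt M:=\wt C\times T,\qquad M:=\wt M/\Gamma,\qquad \gamma\cdot(z,w):=(\gamma z,R^{\varphi(\gamma)}w).
\]

\begin{theorem}\label{theorem not iso}
The covering $\wt M\to M$ satisfies the $L^2$-$\del\delbar$-Lemma, but the map $\bar H^2_{BC}\to\bar H^2_{dR}$ is not surjective.
\end{theorem}

\begin{proof}
Averaging over the translations of $T$ splits $\A_M$ as $\A^T\oplus\A'$. Write $\delbar=\delbar_C+\delbar_T$. Hodge theory on the flat fibres gives a contracting homotopy for $\delbar_T$ on $\A'$. Filtering by the degree along $C$, we see that $\A'$ is exact for $\delbar$, and likewise for $\del$. So $\A'$ is a sum of squares.

Choose linear coordinates $w_1,w_2$ which diagonalise $R$. Its eigenvalues are real, positive and inverse to each other. Expanding in the forms $dw_j$ and $d\bar w_j$, we write $\A^T$ as a sum of shifted copies of double complexes $\A_C(L^k)$, with $|k|\le2$. Here $\A_C(L^k)$ consists of forms on $\wt C$ with values in $L^k$, and $L$ is the non-trivial flat real line bundle on $C$ which occurs as the coefficient of $dw_1$.

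We represent flat line bundles on $C$ by connections $d+\xi$, with $\xi$ a harmonic form in $H^1(C,\C)$. Then $L$ corresponds to $\xi_0=\Rea\beta$, for a holomorphic form $\beta\neq0$. The Fourier transform along $\Gamma$ decomposes the $L^2$ forms with values in $L^k$ as a direct integral of forms on $C$ for the connections $d+\xi$. The parameter $\xi$ ranges over $k\xi_0+H^1(C,i\R)$, modulo a lattice.

\emph{Step 1: the lemma holds.} On functions, the operators $(\del+\xi^{1,0})(\delbar+\xi^{0,1})$ form a holomorphic family of Fredholm operators of index zero. They are invertible when the connection is unitary and non-trivial. So they are invertible outside a proper analytic subset of $H^1(C,\C)$, and this subset meets $k\xi_0+H^1(C,i\R)$ in a set of measure zero. Hence $\del\delbar$ is injective on $\A^{0,0}_C(L^k)$ for every $k$.

Its formal adjoint is identified with the same operator for $L^{-k}$. By Lemma \ref{lemma comparison}, its cokernel is negligible. Thus no zigzag of $\A_C(L^k)$ has a vertex at $(0,0)$ or at $(1,1)$. All zigzags are therefore dots, and Theorem \ref{theorem ddbar} applies.

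\emph{Step 2: the map is not bounded below.} The connections for $k=1$ can be written as $\nabla_a=d+\beta+\bar a-a$, with $a$ a holomorphic $1$-form. Let $V_a$ be the space of $\nabla_a$-closed $(1,0)$-forms on $C$, that is, of solutions of
\[
\delbar\alpha+\bar a\wedge\alpha=0 .
\]
For small $a\ne0$ it has dimension $g-1$ by Riemann-Roch, and so it varies continuously with $a$.

As $g\ge2$, there is $a\neq0$ with $\int_C\bar a\wedge\beta=0$. Integrating the equation, we find that $\int_C\bar a\wedge\alpha=0$ for all $\alpha\in V_{ta}$ and all real $t\ne0$. By elliptic estimates, along some sequence $t\to0$ the spaces $V_{ta}$ converge to a $(g-1)$-dimensional space of holomorphic forms. The limit must be the hyperplane $\{\int_C\bar a\wedge\alpha=0\}$, which contains $\beta=\nabla_0(1)$.

Given $\epsilon>0$, there are therefore a small open set of forms $a'$ and a continuous choice of non-zero $\alpha_{a'}\in V_{a'}$ such that
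\[
\|\alpha_{a'}-\nabla_{a'}(1)\|\le\epsilon\|\alpha_{a'}\| .
\]
Apply the inverse Fourier transform to $\alpha_{a'}$ and to the constant function $1$, both extended by zero outside this open set. We obtain a non-zero closed form $\alpha\in\A_C^{1,0}(L)$ and a section $f\in\A_C^{0,0}(L)$ with $\|\alpha-df\|\le\epsilon\|\alpha\|$.

Now $\alpha\wedge dw_1$ is a closed $(2,0)$-form on $\wt M$. There are no non-zero $\del\delbar$-exact forms in this bidegree, so its norm in $\bar H_{BC}$ is its $L^2$ norm. Its norm in $\bar H_{dR}$ is at most $\|(\alpha-df)\wedge dw_1\|$. Since $\epsilon$ is arbitrary, the injective map $\bar H^2_{BC}\to\bar H^2_{dR}$ is not bounded below. By the open mapping theorem it is not surjective.
\end{proof}

\section{Deformations}\label{section deformations}

A matrix $S=\big(\sum_\gamma s_{kl}(\gamma)\gamma\big)_{k,l}$ over $\Z[\Gamma]$ acts on $\ell^2(\Gamma)^r$ by
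\[
(Sw)_k(g)=\sum_{l,\gamma}s_{kl}(\gamma)\,w_l(g\gamma).
\]
It is self-adjoint when $s_{kl}(\gamma)=s_{lk}(\gamma^{-1})$. We denote the upper half-plane by $\mathbb H$.

\begin{theorem}\label{theorem pencil}
Let $\Gamma$ be an infinite finitely presented group, and let $S_1,S_2$ be self-adjoint $r\times r$ matrices over $\Z[\Gamma]$. Set $\kappa(\tau):=\dim_\Gamma\ker(S_1+\tau S_2)$. There are a holomorphic family $\{X_\tau\}_{\tau\in\mathbb H}$ of compact complex fourfolds with fundamental group $\Gamma$, and constants $c,c'$, such that the universal coverings satisfy
\[
h^{2,1}_{\delbar,\Gamma}(X_\tau)=c+\kappa(\tau),\qquad
h^{2,1}_{BC,\Gamma}(X_\tau)=h^{2,3}_{A,\Gamma}(X_\tau)=c'+\kappa(\tau).
\]
\end{theorem}

The proof occupies the next three subsections.

\subsection{A configuration of lines}
By \cite{Tau}, every closed oriented $4$-manifold admits an anti-self-dual metric after connected sum with sufficiently many copies of $\overline{\C\PP}{}^2$. So there is a closed anti-self-dual $4$-manifold with fundamental group $\Gamma$. Let $Y$ be its twistor space \cite{AHS}. This is a compact complex threefold with $\pi_1(Y)=\Gamma$.

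Call a smooth rational curve with normal bundle $\OO(1)^{\oplus2}$ a \emph{line}. Every point of $Y$ lies on a line, namely a twistor fibre, and lines lift to the universal covering $\wt Y$. We use two consequences of Kodaira's deformation theorem \cite{Kod}.
\begin{itemize}
\item[(L1)] If a line passes through $p\ne q$, then every pair of points close to $(p,q)$ lies on a unique nearby line, which depends holomorphically on the pair.
\item[(L2)] If $p$ is kept fixed and $q$ is moved transversally to the line, then the line leaves any given point other than $p$, and its tangent at $p$ changes.
\end{itemize}
Indeed, the normal bundle has no $H^1$, and its sections are freely determined by their values at $p$ and $q$. A non-zero section vanishing at $p$ has a simple zero there and no other zero.

Fix distinct lines $C_1,\dots,C_r$ in $Y$ and lifts $\wt C_1,\dots,\wt C_r$. A \emph{chain} is a sequence of lines in $\wt Y$, together with a common point of any two consecutive ones. We call these points, and their images in $Y$, \emph{nodes}.

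\begin{lemma}\label{lemma chains}
Given a finite list of triples $(k,l,\gamma)$, with $k,l\le r$ and $\gamma\in\Gamma$, one can choose for each triple a chain from $\wt C_k$ to $\gamma\wt C_l$ so that:
\begin{enumerate}
\item the intermediate lines of all the chains project to lines $C_{r+1},\dots,C_N$, and $C_1,\dots,C_N$ are pairwise distinct;
\item the nodes project to distinct points of $Y$, and each of these points lies on exactly two of the $C_i$, which have distinct tangents there.
\end{enumerate}
\end{lemma}

\begin{proof}
By (L1), the classes of points of $\wt Y$ which can be joined by chains are open. So there is only one class.

We add the chains one at a time. Start from any chain with nodes $z_0\in\wt C_k,\ z_1,\dots,z_{m-1}\in\gamma\wt C_l$, consecutive nodes being distinct. Inserting nodes, and allowing consecutive lines to coincide, we may assume $m\ge4$. By (L1), we can move $z_0$ and $z_{m-1}$ along their lines, and the other nodes freely. Moving a node changes only the intermediate lines adjacent to it.

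First move each interior node so that its image avoids all the old lines and all the new lines not adjacent to it. The new lines are then different from the old ones, so the same can be done for the two end nodes, apart from the old lines on which they are required to lie. Every node has an interior neighbour. Moving that neighbour, by (L2), makes the two tangents at the node distinct. In the same way the new lines are moved off the old nodes. Each of these conditions is achieved by an arbitrarily small move and persists under smaller ones, so they can all be achieved together.
\end{proof}

By self-adjointness, the symmetric bilinear form
\[
2\sum_{k,g}\big((S_1+\tau S_2)w\big)_k(g)\,w'_k(g)
\]
is a finite sum of terms of the two kinds
\[
\nu\sum_g\big(w_k(g)-w_l(g\gamma)\big)\big(w'_k(g)-w'_l(g\gamma)\big)
\qquad\text{and}\qquad
\nu\sum_g w_k(g)\,w'_k(g).
\]
Here each coefficient $\nu$ is a non-zero integer multiple of $1$ or of $\tau$. We choose distinct points $p_e\in Y$, with \emph{weights} $\lambda_e=\lambda_{e,1}+\tau\lambda_{e,2}$ and $\lambda_{e,j}\in\Z$, as follows.
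\begin{itemize}
\item For each term of the first kind, take the chain given by Lemma \ref{lemma chains} for $(k,l,\gamma)$. If it has $m$ nodes, give each of them the weight $2m\nu$.
\item For each term of the second kind, take a \emph{marked point} on $C_k$ which lies on no other $C_i$, with weight $\nu$.
\item Take two \emph{free points} outside all the $C_i$, with weights $1$ and $\tau$.
\end{itemize}
Set $n_e=2$ for a node and $n_e=1$ otherwise.

Let $I$ be the set of all lifts of the lines $C_i$, and let $J$ be the set of all lifts of the points $p_e$. Both are free $\Gamma$-sets with finitely many orbits. For $w\in\ell^2(I)$ define $\delta w\in\ell^2(J)$ by
\[
(\delta w)_e=
\begin{cases}
w_i-w_j&\text{if $e$ is a node on the lines $i$ and $j$},\\
w_i&\text{if $e$ is a marked point on the line $i$},\\
0&\text{if $e$ is a free point}.
\end{cases}
\]
At a node, $i$ denotes the line whose image in $Y$ has the smaller index. Consider the symmetric bilinear form on $\ell^2(I)\oplus\ell^2(J)$ given by
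\[
q_\tau\big((w,u),(w',u')\big):=\sum_{e\in J}\frac{\lambda_e}{n_e}\big(u_eu'_e-(\delta w)_e(\delta w')_e\big).
\]

\begin{lemma}\label{lemma radical}
The radical $K_\tau$ of $q_\tau$ has $\Gamma$-dimension $\kappa(\tau)$.
\end{lemma}

\begin{proof}
All weights are non-zero, so $u=0$ on $K_\tau$. Testing against an intermediate line of a chain shows that the values of $w$ along each chain form an arithmetic progression. Thus $w$ is determined by the values $w_k(g)$ on the lines $g\wt C_k$, $k\le r$.

For such a $w$ and any $w'$, the $m$ nodes of the chain from $g\wt C_k$ to $g\gamma\wt C_l$ contribute to $-q_\tau$ the amount
\[
m\nu\cdot\frac{w_k(g)-w_l(g\gamma)}m\cdot\big(w'_k(g)-w'_l(g\gamma)\big).
\]
Adding the marked points, we recover the bilinear form of $2(S_1+\tau S_2)$. Hence $K_\tau\simeq\ker(S_1+\tau S_2)$.
\end{proof}

\subsection{Blowing up the configuration}
Blow up $C_1$, then the strict transform of $C_2$, and so on up to $C_N$. Next, perform one more blow-up over each point $p_e$, as described below, and call $G_e$ its exceptional divisor. Let $B$ be the resulting threefold, so that $\pi_1(B)=\Gamma$.

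Let $E_i\subset B$ be the strict transform of the exceptional divisor over $C_i$, and let $\phi_i$ be a general fibre of $E_i\to C_i\simeq\PP^1$. Set $\zeta_e:=c_1(\OO(G_e))|_{G_e}$. We also define a class $r_e\in H^2(G_e)$.

\emph{Nodes.} Let $p_e\in C_i\cap C_j$ with $i<j$. Before the last blow-up, the fibre over $p_e$ consists of two rational curves. One is the fibre of the exceptional divisor over $C_j$. The other, $f_e$, is the strict transform of the fibre of the exceptional divisor over $C_i$. In that divisor $f_e$ has self-intersection $-1$, and the divisor has degree $-1$ on $f_e$. So $f_e$ has normal bundle $\OO(-1)^{\oplus2}$.

We blow up $f_e$. Then $G_e\simeq\PP^1\times\PP^1$, with rulings $s=E_i\cap G_e$ and $s'=E_j\cap G_e$, and $\zeta_e=-s-s'$. If $f$ denotes the component of $E_i\cap E_j$ over $p_e$, the fibres of $E_i$ and $E_j$ over $p_e$ are $s+f$ and $s'+f$. We set $r_e:=s-s'$.

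\emph{Marked points.} Let $p_e\in C_i$. We blow up the fibre over $p_e$, whose normal bundle is $\OO\oplus\OO(-1)$. Then $G_e$ is the first Hirzebruch surface, and $s=E_i\cap G_e$ is its $(-1)$-curve. This curve is the fibre of $E_i$ over $p_e$. We set $r_e:=s$.

\emph{Free points.} We blow up $p_e$, so that $G_e\simeq\PP^2$, and set $r_e:=0$.

In the first two cases $\zeta_e,r_e$ is an orthogonal basis of $H^2(G_e)$, with $\zeta_e^2=n_e$ and $r_e^2=-n_e$. In the third case $\zeta_e$ is a basis and $\zeta_e^2=1$.

For $j=1,2$, choose a Hermitian metric on $L_j:=\OO_B\big(\sum_e\lambda_{e,j}G_e\big)$, with Chern form $\eta_j$. Set $\eta_\tau:=\eta_1+\tau\eta_2$.

The divisors $E_i$ and $G_e$ lift to compact divisors in the universal covering $\wt B$, indexed by $I$ and $J$. We keep the same letters for the lifts. For $x\in\A_B^{1,1}$ with $\del\delbar x=0$, define $\rho(x):=(w,u)\in\ell^2(I)\oplus\ell^2(J)$ by
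\[
w_i:=\int_{\phi_i}x,\qquad u_e:=\int_{G_e}x\wedge\zeta_e .
\]
The map $\rho$ is $\NN$-linear and vanishes on $\del\A+\delbar\A$.

\begin{lemma}\label{lemma cup}
The restriction of $\rho$ to $d$-closed forms is surjective. Moreover, let $x,y\in\A_B^{1,1}$ satisfy either $dx=\del\delbar y=0$ or $\delbar x=\delbar y=0$. Then
\[
\int_{\wt B}x\wedge y\wedge\eta_\tau=q_\tau\big(\rho(x),\rho(y)\big).
\]
\end{lemma}

\begin{proof}
The compact divisors $E_i$ and $G_e$ in $\wt B$ have compactly supported Chern forms, which we choose equivariantly. Square summable combinations of these forms are closed elements of $\A_B^{1,1}$. We have $E_i\cdot\phi_{i'}=-\delta_{ii'}$ and $G_e\cdot\phi_i=0$. The $G_e$ are disjoint, and $\zeta_e^2=n_e\neq0$. So we can prescribe $w$ using the $E_i$, and then correct $u$ using the $G_e$. This proves surjectivity.

In both cases of the statement, $x\wedge y$ is $\del\delbar$-closed. The sum of its translates converges smoothly and descends to a $\del\delbar$-closed form on $B$. The Poincar\'e-Lelong formula on $B$ then gives
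\[
\int_{\wt B}x\wedge y\wedge\eta_\tau=\sum_{e\in J}\lambda_e\int_{G_e}x\wedge y .
\]
Each $G_e$ is a projective surface. By the $\del\delbar$-Lemma, $x$ and $y$ define classes in $H^2(G_e)$, and the last integral is their intersection number. In the basis $\zeta_e,r_e$ it equals
\[
\frac1{n_e}\big((x\cdot\zeta_e)(y\cdot\zeta_e)-(x\cdot r_e)(y\cdot r_e)\big).
\]

It remains to check that $x\cdot r_e=(\delta w)_e$, and similarly for $y$. A $\del\delbar$-closed form has the same integral over all the fibres of $E_i\to\PP^1$, again by Poincar\'e-Lelong. At a marked point this gives $x\cdot s=w_i$. At a node it gives $x\cdot(s+f)=w_i$ and $x\cdot(s'+f)=w_j$, so that $x\cdot r_e=w_i-w_j$.
\end{proof}

\subsection{Proof of Theorem \ref{theorem pencil}}
We use principal elliptic bundles in the manner of Calabi and Eckmann \cite{CE}; see \cite{Hof} for their cohomology in the compact case.

\emph{Step 1: the family.} Let $\mathcal P\to B$ be the principal $(\C^*)^2$-bundle of pairs of non-zero vectors $(v_1,v_2)\in L_1\oplus L_2$. The group $\C$ acts holomorphically on $\mathcal P\times\mathbb H$ by
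\[
z\cdot(v_1,v_2,\tau)=(e^{2\pi i\tau z}v_1,\,e^{-2\pi iz}v_2,\,\tau).
\]
Since $\tau\notin\R$, the action is free and proper, and each orbit meets $\{|v_1|=|v_2|=1\}$ exactly once. The quotient is a holomorphic family $\{X_\tau\}_{\tau\in\mathbb H}$ of compact fourfolds. Each $X_\tau$ is a principal bundle over $B$ for the elliptic curve $F_\tau=\C/(\Z+\tau\Z)$. Topologically it is the fibre product of the unit circle bundles of $L_1$ and $L_2$.

Take a projective line in each of the two planes $G_e$ lying over the free points. On these lines $(L_1,L_2)$ has degrees $(-1,0)$ and $(0,-1)$. So the boundary map $\pi_2(B)\to\pi_1(F_\tau)$ is surjective. Hence $\pi_1(X_\tau)=\Gamma$, and the universal covering $\wt X_\tau$ is the pull-back of $X_\tau$ to $\wt B$.

Let $\theta_j$ be the Chern connection form of $L_j$ on $\mathcal P$, normalised so that $d\theta_j=\eta_j$. The $(1,0)$-form $\theta:=\theta_1+\tau\theta_2$ vanishes on the orbits of $\C$ and descends to $X_\tau$. It satisfies
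\[
\del\theta=0,\qquad\delbar\theta=\eta_\tau .
\]

\emph{Step 2: reduction to invariant forms.} The compact group $F_\tau$ acts holomorphically on $\wt X_\tau$ and commutes with $\Gamma$. Averaging gives
\[
\A_{X_\tau}=\big(\A_B\otimes\Lambda(\theta,\bar\theta)\big)\oplus\A',
\]
where $\Lambda$ denotes the exterior algebra. Let $\xi$ be a holomorphic vector field generating the action. On the isotypic component of a non-trivial character of $F_\tau$, the Lie derivative $\delbar\iota_{\bar\xi}+\iota_{\bar\xi}\delbar$ acts as a scalar. These scalars are bounded away from zero, so the Lie derivative is invertible on $\A'$. Thus $\A'$ is exact for $\delbar$, and by conjugation for $\del$. It is a sum of squares, and we may work with $\A_B\otimes\Lambda(\theta,\bar\theta)$.

\emph{Step 3: an exact sequence.} There are no non-zero holomorphic forms of positive degree on $\wt B$. Indeed, they descend to $\wt Y$, where they vanish along every line because the tangent bundle is ample on it.

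An invariant $(2,1)$-form can be written as
\[
\alpha=y+x\wedge\theta+x'\wedge\bar\theta+x''\wedge\theta\wedge\bar\theta,
\]
with $y,x,x',x''\in\A_B$ of bidegrees $(2,1),(1,1),(2,0),(1,0)$. If $\delbar\alpha=0$, then $x''$ is holomorphic, hence zero. Then $x'$ is holomorphic too, hence zero. So $\alpha$ is $\delbar$-closed exactly when $\alpha=y+x\wedge\theta$ with
\[
\delbar x=0,\qquad \delbar y=-x\wedge\eta_\tau .
\]
It is $d$-closed exactly when, in addition, $\del x=0$ and $\del y=0$.

The $\delbar$-exact and the $\del\delbar$-exact invariant $(2,1)$-forms are respectively
\begin{align*}
\delbar(y_0+x_0\wedge\theta)&=\delbar y_0-x_0\wedge\eta_\tau+\delbar x_0\wedge\theta,\\
\del\delbar(x_0+f\theta)&=\del\delbar x_0+\del f\wedge\eta_\tau+\del\delbar f\wedge\theta,
\end{align*}
with $y_0\in\A_B^{2,0}$, $x_0\in\A_B^{1,0}$ and $f\in\A_B^{0,0}$. Recall that $\delbar x_0=0$ implies $x_0=0$, and that $\del\delbar f=0$ implies $f=0$. For $\#\in\{\delbar,BC\}$, the map $\alpha\mapsto x$ therefore gives an exact sequence
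\begin{equation}\label{sequence}
0\to H^{2,1}_\#(\A_B)\to H^{2,1}_\#\big(\A_B\otimes\Lambda(\theta,\bar\theta)\big)\to W_\#\to0 .
\end{equation}
Here $W_\#\subseteq H^{1,1}_\#(\A_B)$ consists of the classes $[x]$ with $x\wedge\eta_\tau\in\delbar\A_B^{2,1}$ if $\#=\delbar$, and with $x\wedge\eta_\tau\in\delbar(\A_B^{2,1}\cap\ker\del)$ if $\#=BC$.

\emph{Step 4: the dimension of $W_\#$.} By Lemma \ref{lemma cup}, $\rho$ induces a surjection $H^{1,1}_\#(\A_B)\to\ell^2(I)\oplus\ell^2(J)$. We claim that
\[
\ker\big(\eta_\tau:H^{1,1}_\#(\A_B)\to H^{2,2}_\#(\A_B)\big)\ \subseteq\ W_\#\ \subseteq\ \rho^{-1}(K_\tau).
\]
The first inclusion is clear. For the second, let $[x]\in W_\#$. Then $x\wedge\eta_\tau$ is $\delbar$-exact, so it pairs to zero with every closed form in $\A_B^{1,1}$. Lemma \ref{lemma cup} gives $\rho(x)\in K_\tau$.

Conversely, let $\rho(x)\in K_\tau$. By Lemma \ref{lemma cup} and \eqref{duality}, the form $x\wedge\eta_\tau$ has zero class in the reduced cohomology $\bar H^{2,2}_\#$ of $\wt B$. So the quotient of the largest of the three modules by the smallest embeds in the kernel of $H^{2,2}_\#(\A_B)\to\bar H^{2,2}_\#$. This kernel is negligible by Lemma \ref{lemma comparison}. Thus the three modules have the same dimension.

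From \eqref{sequence} and Lemma \ref{lemma radical} we conclude that
\[
h^{2,1}_{\#,\Gamma}(X_\tau)=h^{2,1}_{\#,\Gamma}(B)+h^{1,1}_{\#,\Gamma}(B)-\dim_\Gamma\big(\ell^2(I)\oplus\ell^2(J)\big)+\kappa(\tau).
\]
Only the last term depends on $\tau$. Finally, $h^{2,3}_{A,\Gamma}(X_\tau)=h^{2,1}_{BC,\Gamma}(X_\tau)$ by \eqref{duality}.\qed

\subsection{A dense set of jumps}
Consider the lamplighter group $(\Z/2)\wr\Z$, with shift $t$ and lamp generator $a$. Set
\[
D:=t+t^{-1}+at+(at)^{-1}.
\]
Grigorchuk and \.Zuk \cite{GZ}, and later Dicks and Schick \cite{DS}, proved that $D$ has pure point spectrum in the regular representation. The von Neumann dimension of $\ker(D-x)$ is
\[
\mu(x)=\begin{cases}
\dfrac1{2^n-1}&\text{if }x=4\cos\dfrac{m\pi}n\text{ with }0<m<n\text{ coprime},\\[6pt]
0&\text{otherwise}.
\end{cases}
\]
The lamplighter group embeds in a finitely presented group $\Gamma_0$; see \cite{GLSZ}. The spectral measure of $D$ does not change when $D$ is regarded as an element of $\Z[\Gamma_0]$.

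\begin{corollary}\label{corollary dense}
There is a holomorphic family $\{X_\tau\}_{\tau\in\mathbb H}$ of compact complex fourfolds such that each of the numbers $h^{2,1}_{\delbar,\Gamma}$, $h^{2,1}_{BC,\Gamma}$, $h^{2,3}_{A,\Gamma}$ of the universal covering is the sum of a constant and of
\[
2\,\mu(\Rea\tau)\,\mu(\Ima\tau).
\]
\end{corollary}

\begin{proof}
Let $\Gamma=\Gamma_0\times\Gamma_0$, and let $D_1,D_2$ be the two commuting copies of $D$. Apply Theorem \ref{theorem pencil} to
\[
S_1=\begin{pmatrix}D_1&D_2\\D_2&-D_1\end{pmatrix},\qquad
S_2=\begin{pmatrix}-1&0\\0&1\end{pmatrix}.
\]
The space $\ell^2(\Gamma)$ is the Hilbert sum of the joint eigenspaces $\{D_1=x_1,\ D_2=x_2\}$, which have dimensions $\mu(x_1)\mu(x_2)$. On two copies of such an eigenspace, $S_1+\tau S_2$ acts as a non-zero $2\times2$ matrix with determinant $-(x_1-\tau)^2-x_2^2$. It has rank one when $\tau=x_1\pm ix_2$, and is invertible otherwise. Since $\mu$ is even, $\kappa(\tau)=2\mu(\Rea\tau)\mu(\Ima\tau)$.
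\end{proof}

The function $\mu(\Rea\tau)\mu(\Ima\tau)$ on $\mathbb H$ is positive exactly on a countable dense subset of the rectangle $|\Rea\tau|<4$, $0<\Ima\tau<4$. Restricting the family to a disc inside this rectangle proves Theorem \ref{intro deformations}.

\section{Open problems}\label{section problems}

\subsection{Threefolds}
Inequality \eqref{inequality usc} holds in dimension two, by Theorem \ref{theorem surfaces} for infinite coverings and by \cite{KS} for finite ones. It fails in dimension four. Our construction needs a threefold as the base of the elliptic bundle, so it leaves one case undecided.

\begin{problem}
Does \eqref{inequality usc} hold for normal coverings of compact complex threefolds?
\end{problem}

\subsection{Approximation by finite coverings}
Let $\Gamma_i$ be a decreasing sequence of normal subgroups of finite index in $\Gamma$, with trivial intersection. By L\"uck's approximation theorem \cite[Chapter 13]{Lu}, the Betti numbers of $\wt M/\Gamma_i$, divided by $[\Gamma:\Gamma_i]$, converge to the $L^2$ Betti numbers.

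\begin{problem}
Do the multiplicities of the zigzags of $\wt M/\Gamma_i$, divided by $[\Gamma:\Gamma_i]$, converge to $m_\Gamma(Z)$?
\end{problem}

By Theorem \ref{theorem structure}, a positive answer would give the approximation of the $L^2$ Hodge, Bott-Chern and Aeppli numbers at once.

\end{document}
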